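\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{open}{Open Question}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}

\title{When Does Computational Efficiency Require Simple Taxation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The taxation complexity $tax(A)$ of a truthful mechanism $A$ is the logarithm of the number of menus that a player may face. Dobzinski (FOCS 2016) proved that in rich enough domains it characterizes the communication complexity $cc(A)$ up to a polynomial, once the costs of computing a price and of breaking ties are included. We give tight versions of both directions of this theorem, and we determine which domains are rich enough.

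For XOS valuations we improve $tax(A)\le m(cc(A)+1)$ to $tax(A)\le cc(A)$. For submodular valuations and $d$ distinct prices we improve $tax(A)\le dm(cc(A)+1)$ to $tax(A)\le\lfloor d/2\rfloor\cdot cc(A)$, and we show that the coefficient $\lfloor d/2\rfloor$ is optimal for every $d$. In particular, a mechanism for submodular valuations can have communication complexity at most $2m+1$ and taxation complexity $\Omega(2^m/m^2)$. This answers a question of Dobzinski in the negative. We answer a second question of his by characterizing the domains in which $tax(A)\le poly(cc(A),m)$ always holds.

In the other direction, we bound the communication complexity by a cubic polynomial in the three complexity measures. We show that the exponent $3$ is optimal already for three players.
\end{abstract}

\section{Introduction}

By the taxation principle, a truthful mechanism offers each player a menu of prices that is determined by the other players, and gives him a most profitable bundle from it. Dobzinski \cite{D16} discovered that the \emph{number} of different menus is closely related to the communication that the mechanism needs. His theorem underlies the first separation between truthful and non-truthful combinatorial auctions \cite{AKSW20} and the first such separation for three players \cite{RTWZ24}.

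The theorem leaves three issues unresolved. Its bound for submodular valuations depends on the number of prices, which may be exponential. It applies to ``rich enough'' domains, but does not say which domains these are. Finally, its upper bound on the communication is an unspecified polynomial. This paper addresses all three.

\subsection*{The Setting}

There are $n$ players and a set $M$ of $m$ items. Player $i$ has a monotone valuation $v_i:2^M\to\mathbb R$ with $v_i(\emptyset)=0$, taken from a domain $\V_i$. Mechanisms are deterministic and truthful in the ex-post sense. Following \cite{D16}, a \emph{menu} is a monotone function $\M:2^M\to[0,\infty]$ with $\M(\emptyset)=0$. The \emph{profit} of a valuation $v$ in $\M$ is
\[
\pi_\M(v)=\max_S\,\bigl(v(S)-\M(S)\bigr).
\]
Let $M^i$ be the set of menus that a mechanism $A$ may present to player $i$. We use the four measures of \cite{D16}:
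\begin{itemize}[noitemsep]
\item $tax(A)=\max_i\log_2|M^i|$ is the taxation complexity.
\item $cc(A)$ is the communication needed to compute the allocation and the payments.
\item $price(A)$ is the worst-case communication that $n-1$ players need to compute the price of a given bundle in the menu of the remaining player.
\item $tie(A)$ is the communication needed to compute the allocation when all menus are public.
\end{itemize}
Appendix \ref{app} contains the formal details.

\subsection*{Optimal Bounds on the Taxation Complexity}

Let $d$ be the number of distinct prices, including $\infty$, that appear in the menus of a player, maximized over the players. The table compares our bounds with \cite[Theorem 2.3]{D16}.

\begin{center}
\begin{tabular}{lll}
Valuations & Bound on $tax(A)$ in \cite{D16} & This paper\\ \hline
general, subadditive & $cc(A)$ & $cc(A)$\\
XOS & $m\cdot(cc(A)+1)$ & $cc(A)$\\
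submodular & $d\cdot m\cdot(cc(A)+1)$ & $\lfloor d/2\rfloor\cdot cc(A)$
\end{tabular}
\end{center}

Open Question 1 of \cite{D16} asks whether $tax(A)\le poly(cc(A),m)$ for submodular valuations. The answer is no, and even the coefficient $\lfloor d/2\rfloor$ cannot be improved.

\medskip\noindent\textbf{Theorem:} Let $m\ge5$ and let $r,s$ be positive integers with $rs\le 2^m/(m(m+1))$. There is a two-player mechanism $A$ that is truthful for submodular valuations and has
\[
d=2r,\qquad tax(A)=rs,\qquad cc(A)\le s+2m.
\]

The construction exploits a simple property of submodular valuations. If a player declines to add any single item to a bundle at a small price, then he values this bundle almost as much as the grand bundle. We use this to ensure that only a tiny part of the menu matters to him, and that he knows in advance which part it is.

\subsection*{Characterizing the Rich Domains}

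Open Question 2 of \cite{D16} asks for a characterization of the domains in which every truthful mechanism satisfies $tax(A)\le poly(cc(A),m)$. We show that the phenomenon just described is the only obstruction.

Suppose that we add offers to a fixed menu. Every new offer must strictly increase the profit of some valuation in $\V$, but no valuation may benefit from more than $r$ of them. Let $\sigma_\V(r)$ be the largest possible number of new offers. This quantity involves a single player and no protocol.

\medskip\noindent\textbf{Theorem:} All truthful mechanisms for $\V$ satisfy $tax(A)\le poly(cc(A),m)$ if and only if $\sigma_\V(r)\le poly(r,m)$.

\medskip\noindent This holds as stated for every domain that contains the additive valuations. It holds for all other domains too, provided that menus that give the same profit to every valuation in the domain are counted once.

\subsection*{The Optimal Exponent in the Characterization}

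The second direction in \cite{D16} is a menu reconstruction theorem. Multiplying out the bounds stated in its proof gives $O(n^2m\cdot tax(A)^3\cdot(price(A)+m))$ bits per menu. We give a different protocol that uses $O(n\cdot tax(A)\cdot(price(A)+\min\{m,tax(A)\})^2)$ bits per menu. The main theorem of \cite{D16} then takes the following form.

\medskip\noindent\textbf{Theorem:} Let $A$ be truthful for a domain that contains the XOS valuations, and let $q=tax(A)+price(A)+tie(A)$. Then
\[
q/3\le cc(A)\le O(n^2q^3).
\]
There are three-player mechanisms with $cc(A)\ge q^3/\mathrm{polylog}(q)$ for arbitrarily large $q$.

\medskip\noindent We do not know whether the dependence on $n$ is optimal.

\subsection*{Implications and Related Work}

The lower bound of \cite{AKSW20} uses the reduction of \cite{D16} from two-player truthful mechanisms to simultaneous algorithms, in which each player sends the index of a menu. By our counterexample, this index may be exponentially long for submodular valuations. Section \ref{sec-sim} shows that the reduction nevertheless survives, with a small additive loss and no dependence on $d$. For recent bounds on simultaneous algorithms for two matroid rank valuations, see Qiu \cite{Q26}.

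Exponential gaps between $tax(A)$ and $cc(A)$ were known for gross substitutes valuations and for truthful-in-expectation mechanisms \cite{D16}. Dobzinski and Ron \cite{DR21} and Rubinstein et al.\ \cite{RSTWZ21} separated the cost of computing an allocation from the cost of computing payments. A single-parameter example in \cite{DR21} shares with our counterexample the idea that one player points to the relevant entry of a long table held by the other. That paper also studies the cost of computing one price in a menu. We are not aware of earlier improvements to the bounds of \cite{D16} that we consider.

\section{Bounding the Taxation Complexity}\label{sec-tax}

\begin{theorem}\label{thm-upper}
Let $A$ be a truthful mechanism.
\begin{enumerate}[noitemsep]
\item If every $\V_i$ contains the XOS valuations, then $tax(A)\le cc(A)$.
\item If every $\V_i$ contains the submodular valuations, then $tax(A)\le\min\{\lfloor d/2\rfloor,\,d'-1\}\cdot cc(A)$, where $d'$ is the largest number of distinct prices in a single menu.
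\end{enumerate}
\end{theorem}

Fix a player $i$ and an optimal protocol for $A$. For every $\M\in M^i$, fix a profile $u_\M$ of the other players that presents $\M$. We say that valuations $v^1,\dots,v^k\in\V_i$ \emph{certify} $\M$ if every $\M'\in M^i$ that satisfies $\pi_{\M'}(v^j)=\pi_\M(v^j)$ for all $j$ also satisfies $\M'\ge\M$ pointwise. The next lemma is the fooling-set argument of \cite{D16}.

\begin{lemma}\label{lem-cert}
If every $\M\in M^i$ is certified by $k$ valuations, then $\log|M^i|\le k\cdot cc(A)$.
\end{lemma}
\begin{proof}
Label $\M$ by the $k$ transcripts of the instances $(v^j,u_\M)$. If $\M$ and $\M'$ have the same label, then $\pi_{\M'}(v^j)=\pi_\M(v^j)$ for all $j$ by Lemma \ref{lem-rect}. Hence $\M'\ge\M$, and by symmetry $\M'=\M$.
\end{proof}

Let $K$ be the largest finite price in the menus of $M^i$, plus one. Write $f_\M=\min\{\M,K\}$. For $\M,\M'\in M^i$, the inequality $\M'\ge f_\M$ implies $\M'\ge\M$, because a price that is at least $K$ is infinite.

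\subsection{XOS Valuations: $tax(A)\le cc(A)$}\label{sec-xos}

The proof for subadditive valuations in \cite{D16} adds a constant to the value of every nonempty bundle. A larger constant already gives an XOS valuation. Define $v_\M(\emptyset)=0$ and
\[
v_\M(S)=mK+f_\M(S)\qquad\text{for }S\ne\emptyset.
\]
For $T\ne\emptyset$, let $a_T$ be the additive valuation that spreads $v_\M(T)$ equally over the items of $T$. We claim that $a_T(S)\le v_\M(S)$ for all $S$. This is clear if $S=\emptyset$ or $S\supseteq T$. Otherwise $S$ is nonempty and misses an item of $T$, so
\[
a_T(S)\le\Bigl(1-\frac1m\Bigr)(m+1)K\le mK\le v_\M(S).
\]
Thus $v_\M=\max_Ta_T$ is XOS.

Since $f_\M\le\M$, we have $\pi_\M(v_\M)\le mK$. If $\pi_{\M'}(v_\M)=\pi_\M(v_\M)$, then $\M'(S)\ge v_\M(S)-mK=f_\M(S)$ for all $S\neq\emptyset$. So $v_\M$ alone certifies $\M$, which proves part 1.

\paragraph{Tightness.} Let Alice post one of $2^c$ prices for an item, and let Bob accept or reject it. As noted in \cite{D16}, this mechanism has $tax(A)=c$ and $cc(A)\le c+1$.

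\subsection{Submodular Valuations: $tax(A)\le\lfloor d/2\rfloor\cdot cc(A)$}

We use geometrically decaying marginal values, as in \cite{D11,D16}.

\begin{lemma}\label{lem-decay}
Let $g:2^M\to\mathbb R_{\ge0}$ satisfy $g(S)\ge2g(S+a)$ whenever $a\notin S$. Then $v(S)=g(\emptyset)-g(S)$ is a submodular valuation. In particular, this applies to $g(S)=2^{-|S|}h(S)$ for every non-increasing $h\ge0$.
\end{lemma}
\begin{proof}
Clearly $v$ is monotone and $v(\emptyset)=0$. For distinct $a,b\notin S$ we have $g(S+a)+g(S+b)\le g(S)\le g(S)+g(S+a+b)$.
\end{proof}

Let $0=w_1<w_2<\cdots$ be the at most $d$ values taken by the functions $f_\M$, $\M\in M^i$. If there is only one value, then there is only one menu. Otherwise, let $\eta$ be the smallest gap between consecutive values. The next claim shows that one valuation handles two price levels and all bundle sizes at once.

\begin{claim}\label{cl-two}
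For every $\M\in M^i$ and every level $w_j$ with $j\ge2$, there is a submodular valuation $v$ with the following property. If $\M'\in M^i$ and $\pi_{\M'}(v)=\pi_\M(v)$, then $f_{\M'}(S)\ge w_j$ whenever $f_\M(S)=w_j$, and $f_{\M'}(S)>w_j$ whenever $f_\M(S)>w_j$.
\end{claim}
\begin{proof}
Apply Lemma \ref{lem-decay} with $g(S)=2^{-|S|}h(S)$, where
\[
h(S)=\begin{cases}
2^m(w_j+1)& f_\M(S)<w_j,\\
\eta& f_\M(S)=w_j,\\
0& f_\M(S)>w_j.
\end{cases}
\]
The function $h$ is non-increasing, since $f_\M$ is monotone and $\eta\le w_j$. In each of the three cases $g(S)+\M(S)>w_j$. Hence $\pi_{\M'}(v)=\pi_\M(v)<g(\emptyset)-w_j$, which means that
\[
\M'(S)>w_j-g(S)\qquad\text{for all }S.
\]
If $f_\M(S)=w_j$, then both $\M'(S)$ and $K$ exceed $w_j-\eta\ge w_{j-1}$, so $f_{\M'}(S)\ge w_j$. If $f_\M(S)>w_j$, then both $\M'(S)$ and $K$ exceed $w_j$.
\end{proof}

The valuation for level $w_j$ therefore guarantees $f_{\M'}(S)\ge f_\M(S)$ whenever $f_\M(S)\in\{w_j,w_{j+1}\}$. So the at most $\lfloor d/2\rfloor$ valuations with even $j$ certify $\M$. The at most $d'-1$ valuations for the nonzero values of $f_\M$ also certify $\M$. Part 2 of Theorem \ref{thm-upper} follows from Lemma \ref{lem-cert}, after padding shorter lists with the zero valuation.

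\subsection{Tightness for Submodular Valuations}

\begin{theorem}\label{thm-counter}
Let $m\ge5$ and let $r,s$ be positive integers with $rs\le2^m/(m(m+1))$. There is a two-player mechanism $A$, truthful for submodular valuations, with $d=2r$, $tax(A)=rs$ and $cc(A)\le s+2m$. All its payments are integers smaller than $2^m$.
\end{theorem}
\begin{proof}
Let $M=\{1,\dots,m\}$. Partition the bundles of size $\lfloor m/2\rfloor$ according to the sum of their items modulo $m$, as in Graham and Sloane \cite{GS80}. Some class has at least $2^m/(m(m+1))$ bundles. Exchanging one item for another changes the sum modulo $m$, so distinct bundles $S,S'$ in this class satisfy $|S\setminus S'|\ge2$. Choose $rs$ of them and split them into groups $G_0,\dots,G_{r-1}$ of size $s$.

\paragraph{The mechanism.} Alice never receives items and never pays. Her valuation $u$ defines a bit $x_S$ for each chosen bundle $S$: we set $x_S=1$ if and only if $u(S)=u(M)$. Every vector $x$ arises from a submodular valuation. To see this, apply Lemma \ref{lem-decay} with $h(T)=0$ if $T$ contains a chosen bundle $S$ with $x_S=1$, and $h(T)=2^m$ otherwise.

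An \emph{offer} is a pair of a bundle and a finite nonnegative price. The following \emph{base offers} are always available to Bob:
\[
(\emptyset,0),\qquad (M,\ m(r-1)+1),\qquad (S+a,\ mj+1)\quad\text{for all } j,\ S\in G_j,\ a\notin S.
\]
In addition, for $S\in G_j$ the \emph{special offer} $(S,mj)$ is available if $x_S=1$. Distinct offers have distinct bundles. Bob will receive a most profitable available offer, so the mechanism is truthful.

\paragraph{The protocol.} Let $v$ be Bob's valuation and let $g(T)=v(M)-v(T)\ge0$. The \emph{cost} of an offer $(T,p)$ is $g(T)+p$, and Bob wants an offer of minimum cost. Let $\kappa$ be the minimum cost of a base offer. Bob can compute $\kappa$ alone, and $0\le\kappa\le m(r-1)+1$.

\begin{claim}\label{cl-group}
If a special offer from $G_j$ has cost less than $\kappa$, then $j=\lfloor\kappa/m\rfloor$.
\end{claim}
\begin{proof}
Let $(S,mj)$ be the offer. For every $a\notin S$,
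\[
g(S)+mj<\kappa\le g(S+a)+mj+1.
\]
Hence $v(S+a)-v(S)<1$. By submodularity,
\[
g(S)\le\sum_{a\notin S}\bigl(v(S+a)-v(S)\bigr)<m-1.
\]
Since $g(S+a)\le g(S)$, the first display now gives $mj<\kappa<m(j+1)$.
\end{proof}

Bob sends $j=\lfloor\kappa/m\rfloor$, using at most $m$ bits. Alice replies with the $s$ bits $x_S$, $S\in G_j$. Bob then uses $m$ bits to name a best offer among the base offers and the available special offers from $G_j$. By the claim, it is a best offer among all available offers. Thus $cc(A)\le s+2m$.

\paragraph{The menus.} By Lemma \ref{lem-add}, Bob's menu prices each bundle at the lowest price of an available offer that contains it. Let $S\in G_j$. Since $|S\setminus S'|\ge2$ for every other chosen bundle $S'$, the only offered bundles that contain $S$ are $S$, the bundles $S+a$, and $M$. So the price of $S$ is $mj+1-x_S$. Hence Bob has exactly $2^{rs}$ menus. The prices that appear in them are $mj$ and $mj+1$ for $0\le j<r$. Alice has a single menu, whose prices are $0$ and $\infty$.
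\end{proof}

Fix $r$, take $s=m^2$, and let $m$ grow. Then $tax(A)\ge(r-o(1))\,cc(A)$, so the coefficient $\lfloor d/2\rfloor$ is optimal for mechanisms with at most $d$ prices.

At the other extreme, $s=1$ gives $cc(A)\le2m+1$ and $tax(A)=\lfloor2^m/(m(m+1))\rfloor$. This is within a $poly(m)$ factor of the largest possible value. Indeed, in any mechanism each bundle has at most $2^{cc(A)}+1$ possible prices, so $tax(A)\le2^m(cc(A)+1)$.

The gap persists for dominant strategies. Any strategy of Alice maps each $j$ to $s$ bits, and so it coincides with truthful play for some $x$. Following the protocol is therefore dominant for Bob, while Alice is indifferent.

\section{Characterizing the Domains with $tax(A)\le poly(cc(A),m)$}\label{sec-dom}

In this section all players have the same arbitrary domain $\V$, with $|\V|\ge2$. Define $tax^*(A)$ like $tax(A)$, except that menus with the same profit function on $\V$ are counted once. By Lemma \ref{lem-add}, $tax^*(A)=tax(A)$ whenever $\V$ contains the additive valuations.

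\begin{definition}
A valuation $v$ \emph{prefers} an offer $(S,p)$ to a menu $\M$ if $v(S)-p>\pi_\M(v)$. A set $O$ of offers is \emph{$r$-scattered} if there is a menu $\M$ such that:
\begin{enumerate}[noitemsep]
\item every offer in $O$ is preferred to $\M$ by some $v\in\V$, and
\item no $v\in\V$ prefers more than $r$ offers of $O$ to $\M$.
\end{enumerate}
Let $\sigma_\V(r)$ be the largest size of an $r$-scattered set.
\end{definition}

A valuation that prefers an offer also prefers every cheaper offer of the same bundle. So each bundle appears at most $r$ times in $O$, and $\sigma_\V(r)\le r2^m$.

\begin{theorem}\label{thm-dom}
For every domain $\V$:
\begin{enumerate}[noitemsep]
\item Every truthful mechanism $A$ with $cc(A)=c$ satisfies $tax^*(A)\le10(c+1)\cdot\sigma_\V(2c+1)$.
\item For every $r\ge1$ there is a truthful mechanism $A$ with $cc(A)\le(r+1)(m+2)$ and $tax^*(A)\ge\sigma_\V(r)/(2r)$. If $\V$ is infinite, two players suffice.
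\end{enumerate}
Consequently, for a family of domains indexed by $m$, the bound $tax^*(A)\le poly(cc(A),m)$ holds for all truthful mechanisms if and only if $\sigma_\V(r)\le poly(r,m)$.
\end{theorem}

\begin{proof}[Proof of part 1]
Fix a player $i$. Let $\Omega$ be the set of offers that he receives in some instance, so $|\Omega|\le2^c$. For $\M\in M^i$, let $W(\M)\subseteq\Omega$ consist of the offers that some $v\in\V$ prefers to $\M$. This set depends only on the restriction of $\pi_\M$ to $\V$. It also determines this restriction:
\[
\pi_\M(v)=\max_{(S,p)\in\Omega\setminus W(\M)}\bigl(v(S)-p\bigr)\qquad\text{for all }v\in\V.
\]
Indeed, no offer outside $W(\M)$ gives more than $\pi_\M(v)$, and by truthfulness the offer that $v$ actually receives lies outside $W(\M)$. It therefore suffices to count the sets $W(\M)$.

Let $O\subseteq\Omega$ be a largest set that is shattered by these sets, and let $s=|O|$. By the Sauer--Shelah lemma \cite{Sa72,Sh72}, there are at most $\sum_{j\le s}\binom{|\Omega|}{j}\le2^{(c+1)s}$ sets $W(\M)$. Let $r=2c+1$ and $\sigma=\sigma_\V(r)$. It remains to show that $s\le10\sigma$.

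For every $X\subseteq O$, choose a profile $u_X$ that presents a menu $\M_X$ with $W(\M_X)\cap O=X$. Start with the set $X$. As long as some $v\in\V$ prefers more than $r$ of the remaining offers to $\M_X$, record $v$ and delete these offers. At most $s/(2c+2)$ valuations are recorded. The set $Y_X$ that remains is $r$-scattered, so $|Y_X|\le\sigma$. The \emph{label} of $X$ consists of $Y_X$ and the list of transcripts of the instances $(v,u_X)$ for the recorded valuations $v$.

Suppose that $X$ and $X'$ have the same label. By Lemma \ref{lem-rect}, every valuation recorded for $X$ has the same profit in $\M_X$ and in $\M_{X'}$. So all offers deleted from $X$ belong to $W(\M_{X'})\cap O=X'$. Also $Y_X=Y_{X'}\subseteq X'$. Thus $X\subseteq X'$, and by symmetry $X=X'$. Hence there are $2^s$ distinct labels.

The number of possible lists is at most $(2^c+1)^{s/(2c+2)}\le2^{s/2}$. If $s>10\sigma$, then the number of possible sets $Y_X$ is at most $2^{H(1/10)s}<2^{s/2}$, where $H$ is the binary entropy function. This gives fewer than $2^s$ labels, a contradiction.
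\end{proof}

\begin{proof}[Proof of part 2]
Let $O$ be a largest $r$-scattered set and let $\M$ be its menu. For each $o\in O$, choose $v_o\in\V$ that prefers $o$ to $\M$. Draw an edge from $o$ to every other offer of $O$ that $v_o$ prefers to $\M$. All out-degrees are at most $r-1$. Hence every subgraph has a vertex with at most $2r-2$ neighbors, and the graph is $(2r-1)$-colorable.

Let $I$ be an independent set with $|I|\ge|O|/(2r)$. For $o\in I$, the only offer of $I$ that $v_o$ prefers to $\M$ is $o$. In particular, the offers of $I$ have distinct bundles.

The players other than Bob receive nothing and pay nothing. Their valuations encode an arbitrary subset $X\subseteq I$. One such player suffices if $\V$ is infinite, and otherwise we use one player for each offer. Bob names a most profitable bundle in $\M$, using $m$ bits. He then lists, from best to worst, the at most $r$ offers of $I$ that he prefers to $\M$, using at most $r(m+1)$ bits. The others use at most $r$ bits to say which of these are in $X$. Bob gets the first listed offer that is in $X$. If there is none, he buys the named bundle at its price in $\M$.

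Bob always gets a best option from $\M$ and $X$ together, so the mechanism is truthful. The profit of $v_o$ exceeds $\pi_\M(v_o)$ exactly when $o\in X$. Hence there are $2^{|I|}$ distinct profit functions.
\end{proof}

\paragraph{Examples.} If $\V$ contains the XOS valuations, then $\sigma_\V(r)\le r$. Indeed, every offer $(S,p)\in O$ has $p<\M(S)$, so for large enough $K$ the valuation $v_\M$ of Section \ref{sec-xos} prefers all of $O$ to $\M$. For submodular valuations, Claim \ref{cl-group} with $s=1$ gives $\sigma_\V(1)=\Omega(2^m/m^2)$.

\section{Menu Reconstruction: The Cubic Bound is Optimal}\label{sec-rec}

\subsection{The Protocol}

\begin{theorem}\label{thm-rec}
Let $A$ be a truthful mechanism in any domain, and let $\mu=\min\{m,tax(A)\}$. For every player $i$, the other players can find the menu that they present to $i$ with $O(n\cdot tax(A)\cdot(price(A)+\mu)^2)$ bits of communication.
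\end{theorem}

The proof in \cite{D16} halves the set of candidate menus repeatedly, and solves new disjointness problems for each halving. We instead use one potential function for the whole process. It counts the possible executions of the halving algorithm \cite{L88}. The players eliminate these executions in the way that rectangles are eliminated in \cite{AUY83,Y91}.

\begin{proof}
Let $t=\log|M^i|$ and $p=price(A)$. We may assume that $t\ge1$. Fix a set $\mathcal B$ of at most $2^\mu$ bundles such that every two menus of $M^i$ differ on some bundle of $\mathcal B$. Such a set exists: there are only $2^m$ bundles, and adding bundles one at a time, each separating a new pair of menus, takes fewer than $|M^i|$ steps. For every $S\in\mathcal B$, fix a $p$-bit protocol that computes its price. Throughout the proof, $j$ ranges over the players other than $i$.

\paragraph{Clues and chains.} A \emph{clue} $\ell$ consists of a bundle $S\in\mathcal B$ and a possible transcript of its protocol. There are at most $2^{\mu+p}$ clues. The profiles that produce this transcript form a product set $R_\ell=\prod_jR_\ell^j$. A menu \emph{agrees} with $\ell$ if its price for $S$ is the output of the transcript.

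For a sequence $C$ of clues, let $R_C=\prod_jR_C^j$ be the intersection of their product sets. Let $U(C)$ be the set of menus in $M^i$ that agree with all of them. For the empty sequence, these are the set of all profiles and $M^i$. We call $C=(\ell_1,\dots,\ell_a)$ a \emph{chain} if $R_C\ne\emptyset$ and
\[
|U(\ell_1,\dots,\ell_b)|\le\tfrac12|U(\ell_1,\dots,\ell_{b-1})|\qquad\text{for all }1\le b\le a.
\]
The \emph{weight} of $C$ is $2^a$. Since $R_C\ne\emptyset$ implies $U(C)\ne\emptyset$, we have $a\le t$. The total weight of all chains is thus at most $2^{(\mu+p+1)t+1}$. For each $S\in\mathcal B$, the chain $C$ \emph{predicts} a most frequent price of $S$ in $U(C)$, with ties broken in a fixed way.

\paragraph{The rounds.} The players maintain a public product set $Y=\prod_jY_j$ that contains their profile. Initially $Y_j=\V_j$. A chain $C$ is \emph{alive} if $R_C\cap Y\neq\emptyset$. Let $\Phi$ be the total weight of the live chains. The empty chain is always alive, so $\Phi\ge1$.

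In each round the players speak in turn. Player $j$ names a clue $\ell$ with $v_j\in R_\ell^j$, and $Y_j$ is replaced by $Y_j\cap R^j_\ell$. He chooses a clue that makes $\Phi$ as small as possible. The protocol stops after the first round in which $\Phi$ loses less than $1/8$ of its value.

\begin{claim}
Suppose that at the start of a round, for some $S\in\mathcal B$, the live chains that predict the true price of $S$ have weight at most $\Phi/2$. Then chains of weight at least $\Phi/8$ die in this round.
\end{claim}
\begin{proof}
Here $Y$ and $\Phi$ refer to the start of the round. Let $\ell$ be the clue for $S$ that the true profile produces. A live chain $C$ is \emph{blocked by $j$} if $R_C^j\cap Y_j\cap R^j_\ell=\emptyset$.

Consider a live chain $C$ that predicts a wrong price for $S$ and is blocked by no player. Since all the sets are products, $R_C\cap Y\cap R_\ell\ne\emptyset$. Since the prediction is wrong, at most half of $U(C)$ agrees with $\ell$. Hence $(C,\ell)$ is a live chain. It predicts the true price of $S$ and has twice the weight of $C$. The map $C\mapsto(C,\ell)$ is injective, so such chains $C$ have total weight at most $\Phi/4$. The live chains with a wrong prediction have weight at least $\Phi/2$. Therefore the blocked chains have weight at least $\Phi/4$.

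When the turn of player $j$ comes, $Y_j$ has not yet changed. He could name $\ell$ and kill every remaining chain that is blocked by $j$. So the weight that dies in his turn is at least the weight of the chains that are blocked by $j$ and survive the round. Let $D$ be the total weight that dies in the round. Summing over $j$, we see that $D$ is at least the weight of the surviving blocked chains. Hence $D\ge\Phi/4-D$.
\end{proof}

By the claim, at the start of the last round the true price of every $S\in\mathcal B$ is predicted by more than half of the live weight. All players therefore know these prices, and hence the menu. There are $O(t(\mu+p))$ rounds, and each costs at most $n\lceil\mu+p\rceil$ bits.
\end{proof}

\begin{corollary}\label{cor-char}
Every truthful mechanism satisfies
\[
cc(A)\le tie(A)+O\bigl(n^2\cdot tax(A)\cdot(price(A)+\min\{m,tax(A)\})^2\bigr).
\]
If the domains contain the XOS valuations and $q=tax(A)+price(A)+tie(A)$, then $q/3\le cc(A)\le O(n^2q^3)$.
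\end{corollary}
\begin{proof}
Reconstruct all $n$ menus, compute the allocation, and read the payments from the menus. For the lower bound, $tax(A)\le cc(A)$ by Theorem \ref{thm-upper}, and $tie(A)\le cc(A)$ trivially. Finally, $price(A)\le cc(A)$ whenever the domains contain the additive valuations \cite[Proposition F.1]{D16}.
\end{proof}

\subsection{Tightness of the Characterization}

For every fixed $n\ge3$, the term $tax(A)\cdot price(A)^2$ in Corollary \ref{cor-char} is necessary up to logarithmic factors.

\begin{theorem}\label{thm-cubic}
For all $z,k\ge2$ there is a three-player mechanism $A$, truthful for general valuations, with
\[
tax(A)=O(z\log k),\quad price(A)=O(k\log^2(zk)),\quad tie(A)\le m=O(\log(zk)),\quad cc(A)=\Omega(zk^2).
\]
In particular, $z=k$ gives $cc(A)\ge q^3/\mathrm{polylog}(q)$.
\end{theorem}

We use the pointer function and the adversary argument of G\"o\"os, Pitassi and Watson \cite{GPW18}. We also use the following case of the lifting theorem of Chattopadhyay et al.

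\begin{theorem}[\cite{CFKMP21}]\label{thm-lift}
There is a constant $c_0$ such that the following holds for every $N\ge2$, every $F:\{0,1\}^N\to\{0,1\}$ and every $b\ge c_0\log N$. Suppose that Alice holds $x_1,\dots,x_N\in\{0,1\}^b$ and Bob holds $y_1,\dots,y_N\in\{0,1\}^b$. Computing $F(\langle x_1,y_1\rangle,\dots,\langle x_N,y_N\rangle)$ deterministically, with inner products taken modulo $2$, requires $\Omega(b\cdot D(F))$ bits. Here $D(F)$ is the deterministic decision tree depth of $F$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-cubic}]
Consider $z$ grids of size $k\times k$. Each cell holds a bit and a pointer, which is either null or a cell of the same grid. A column is \emph{good} if:
\begin{itemize}[noitemsep]
\item all its bits are $1$, and exactly one of its pointers is not null, and
\item following pointers from that cell for $k-1$ steps visits a cell with bit $0$ in each of the other columns of its grid.
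\end{itemize}
Each grid has at most one good column. Whether a given column is good can be decided by reading at most $2k-1$ cells. Encode each cell by $O(\log k)$ bits, decoding unused strings arbitrarily. This gives $N=O(zk^2\log k)$ bits in total. Let $F$ indicate whether some column is good.

\begin{claim}
$D(F)\ge zk^2$.
\end{claim}
\begin{proof}
An adversary reveals a whole cell whenever one of its bits is queried. He answers $(1,\text{null})$, unless the cell is the last unread cell of its column. In that case he answers with the bit $0$ and a pointer to the most recent $0$-cell of that grid, or null if there is none. If all cells are filled in this way, then $F=0$.

Suppose that an algorithm stops while some cell is unread. Fill all other unread cells by the adversary's rule. Filling the last cell by the same rule gives $F=0$. Filling it instead with the bit $1$ and a pointer to the most recent $0$-cell of its grid makes its column good. So the algorithm errs on one of these two inputs.
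\end{proof}

Let $b=\lceil c_0\log N\rceil$, and let $m$ be the smallest even number with $\binom m{m/2}\ge Nb$. Fix $Nb$ bundles of size $m/2$. A valuation $v$ defines an $Nb$-bit string that indicates which of these bundles have $v(S)\ge1$. Every string arises from a monotone valuation with values in $\{0,1\}$. The strings of Alice and Bob define the grids through inner products, as in Theorem \ref{thm-lift}. Assign distinct bundles of size $m/2$ to the $zk$ columns.

Alice and Bob receive nothing and pay nothing. Charlie's price is $0$ for every bundle of size less than $m/2$ and for the bundle of every good column. All other prices are infinite. He gets the lexicographically first most valuable bundle of price $0$. This mechanism is truthful.

Charlie has at most $(k+1)^z$ menus, and Alice and Bob have one each. A price is found by computing $O(k\log k)$ inner products, at $b+1$ bits each. Given the menu, Charlie announces his bundle with $m$ bits. Finally, if Charlie's valuation is $v(S)=|S|$, then he receives $m/2$ items exactly when $F=1$. By Theorem \ref{thm-lift}, $cc(A)=\Omega(zk^2)$.
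\end{proof}

\begin{open}
Can the factor $n^2$ in Corollary \ref{cor-char} be replaced by $n$? What is the optimal dependence on $m$ when $price(A)$ is much smaller than $m$?
\end{open}

\section{Application: Simultaneous Algorithms for Submodular Valuations}\label{sec-sim}

The special offers in Theorem \ref{thm-counter} matter only to valuations that have some small marginal values. A small perturbation removes such valuations, and this rescues the reduction of \cite[Appendix C.2]{D16}. Below, $OPT$ is the optimal welfare of the instance.

\begin{proposition}
Let $A$ be a two-player mechanism that is truthful for all real-valued submodular valuations. Suppose that its welfare is at least $OPT/\alpha-\gamma$ whenever all values are at most $2$. For every $0<\epsilon\le1$ there is a simultaneous algorithm for submodular valuations, with messages of $O(m\cdot cc(A)/\epsilon)$ bits, whose welfare is at least $OPT/\alpha-\gamma-\epsilon$ whenever all values are at most $1$.
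\end{proposition}
\begin{proof}
Let $\delta=\epsilon/(2m)$ and $L=\lfloor2/\delta\rfloor+1$. Call a submodular valuation \emph{steep} if its values are at most $2$ and all its marginal values are at least $\delta$.

\begin{claim}
The menus of a player can be labeled with $L\cdot cc(A)$ bits so that every steep valuation has the same profit-maximizing bundles in all menus with the same label.
\end{claim}
\begin{proof}
For a menu $\M$ and $w\in\{\delta,2\delta,\dots,L\delta\}$, let $D_w(\M)=\{S:\M(S)<w\}$. Define
\[
g(S)=\begin{cases}
0& S\notin D_w(\M),\\
w-\M(S)& S\text{ is inclusion-maximal in }D_w(\M),\\
2^{m-|S|}w&\text{otherwise.}
\end{cases}
\]
Let $a\notin S$. In the first two cases $g(S+a)=0$, and in the third $g(S+a)\le2^{m-|S|-1}w$. So Lemma \ref{lem-decay} gives a submodular valuation $v_{\M,w}$. Label $\M$ by the $L$ transcripts of the instances $(v_{\M,w},u_\M)$.

Suppose that $\M'$ has the same label. Since $g+\M\ge w$ everywhere, Lemma \ref{lem-rect} gives $g+\M'\ge w$ everywhere. Thus $D_w(\M')\subseteq D_w(\M)$, and $\M'\ge\M$ on the maximal bundles of $D_w(\M)$. By symmetry, the two families are equal and the two menus agree on their maximal bundles.

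Let $S$ maximize the profit of a steep valuation $v$ in $\M$. Then $\M(S)\le2$, and $\M(S+a)\ge\M(S)+\delta$ for all $a\notin S$. So $S$ is maximal in $D_w(\M)$ for $w=\delta(\lfloor\M(S)/\delta\rfloor+1)$. Hence $\M'(S)=\M(S)$ and $\pi_{\M'}(v)\ge\pi_\M(v)$. By symmetry the profits are equal, so $S$ also maximizes the profit in $\M'$.
\end{proof}

The rest of the argument follows \cite{D16}. Each player adds to his valuation an additive valuation with item values in $[\delta,2\delta]$. The result $\tilde v_i$ is steep. By avoiding finitely many hyperplanes, he ensures that $\tilde v_i$ has a unique profit-maximizing bundle in each of his menus. He then sends the label of the menu that $\tilde v_i$ presents to the other player. By the claim, the bundle of a player in $A(\tilde v_1,\tilde v_2)$ depends only on his own perturbed valuation and on the other player's message.

Give player 1 the union of his bundles over all perturbed valuations $\tilde v_1'$ that produce his message. Give the remaining items to player 2. In all the instances $(\tilde v_1',\tilde v_2)$ player 2 receives the same bundle, so this bundle is disjoint from the union. Each player thus gets a superset of his bundle in $A(\tilde v_1,\tilde v_2)$. The perturbation increases the welfare of every allocation by between $0$ and $2\delta m=\epsilon$, and the bound follows.
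\end{proof}

\appendix
\section{Formalities}\label{app}

\subsection{Valuations and Mechanisms}

A valuation is \emph{XOS} if it is a maximum of additive valuations. It is \emph{submodular} if $v(S+a)+v(S+b)\ge v(S)+v(S+a+b)$ for all $S$ and all distinct $a,b\notin S$.

A mechanism maps each profile to an allocation and payments. It is \emph{truthful} if no player can increase his value minus his payment by acting according to another valuation in his domain, whatever the valuations of the others. Mechanisms are \emph{normalized}: payments and truthful profits are nonnegative. When the zero valuation is in the domain, this is the normalization $\M(\emptyset)=0$ of \cite{D16}.

Communication is deterministic and takes place on a blackboard \cite{KN97}. We assume that $cc(A)$ is finite. An optimal protocol has at most $2^{cc(A)}$ transcripts. Each transcript determines the outcome, and the profiles that produce it form a product set.

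\subsection{Menus}

Fix a player $i$ and a profile $u$ of the others. The menu $\M_u$ has $\M_u(\emptyset)=0$. For $S\neq\emptyset$, the price $\M_u(S)$ is the smallest payment with which some $v\in\V_i$ receives a superset of $S$ in the instance $(v,u)$. It is $\infty$ if there is no such $v$. This is the monotone menu of \cite{D16}. By truthfulness, in the instance $(v,u)$ player $i$ pays the menu price of his bundle and has profit $\pi_{\M_u}(v)$.

\begin{lemma}\label{lem-rect}
If the instances $(v,u)$ and $(v',u')$ have the same transcript, then $\pi_{\M_u}(v)=\pi_{\M_{u'}}(v)$.
\end{lemma}
\begin{proof}
The instance $(v,u')$ has this transcript too. So player $i$ gets the same bundle and makes the same payment in $(v,u)$ and in $(v,u')$.
\end{proof}

\begin{lemma}\label{lem-add}
A menu is determined by the profits that it gives to the additive valuations.
\end{lemma}
\begin{proof}
Fix $S$ and let $v(T)=\lambda|T\cap S|$, where $\lambda$ exceeds all finite prices. By monotonicity of $\M$, the quantity $\lambda|S|-\pi_\M(v)$ equals $\M(S)$ if this price is finite, and is at least $\lambda$ otherwise. Let $\lambda\to\infty$.
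\end{proof}

\subsection{Representation of Numbers}

Theorem \ref{thm-upper} does not need unbounded precision. To bound $|M^i|$, its proof only requires that $\V_i$ contain the certifying valuations, and the other domains may be arbitrary. If the finite prices are integers that are at most $B$, then these valuations take values that are multiples of $2^{-m}$ and are at most $2^m(B+2)$. They therefore need $O(m)$ more bits than the prices. A comparable allowance is made in \cite[Appendix A.4.1]{D16}. The lower bounds of Theorems \ref{thm-counter} and \ref{thm-cubic} already hold for valuations whose values are $O(m)$-bit integers.

\end{document}
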